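\documentclass{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newdefinition{definition}{Definition}[section]
\newdefinition{remark}{Remark}[section]
\newproof{proof}{Proof}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}

\begin{document}

\title{Parikh's Theorem: An optimal automaton construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Parikh's theorem, every context-free grammar has the same Parikh image as some
nondeterministic finite automaton. We determine exactly how many states this automaton
needs in the worst case. For grammars in Chomsky normal form with $n$ variables the
answer is $2^n$; the previous upper bound was $\mathcal{O}(4^n)$. We also give exact
answers for arbitrary grammars and for grammars in Greibach normal form. All upper
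bounds come from one explicit construction.
\end{abstract}

\maketitle

The {\em Parikh image} of a word records how often each letter occurs in it, and forgets
the order of the letters. Two languages are {\em Parikh-equivalent} if their words have
the same set of Parikh images. Thus $\{a^kb^k \mid k\geq 0\}$ is Parikh-equivalent to
$(ba)^*$. Parikh's theorem \cite{Parikh66} says that every context-free language is
Parikh-equivalent to a regular one, and so raises the question of how large a
nondeterministic finite automaton (NFA) for the regular language has to be.

To our knowledge, the best general answer so far is due to Esparza, Ganty, Kiefer and
Luttenberger \cite{EGKL11}. For a grammar with $n$ variables, at most $m+1$ of which
occur in any right-hand side (counting repetitions), they build an automaton with
$\binom{n+nm+1}{n}$ states. For Chomsky normal form this is $\mathcal{O}(4^n)$, and they
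give an example that needs $2^{n-1}+1$ states. The base $4$ had not been improved even for
one-letter alphabets (Section~\ref{sec:related} reviews the literature).

In this note we close the gap. We lower the base of the exponential from
$(m+1)(1+1/m)^m$ to $m+1$, and we prove lower bounds that match the resulting upper bounds
to the last state, for all $n,m\geq 1$. In particular, the worst case for Chomsky normal
form is exactly $2^n$. Section~\ref{sec:appl} draws a consequence for the size of
semilinear sets.

\section{The Construction}
\label{sec:constr}

Our notation is that of \cite{EGKL11}. A context-free grammar $G=(V,T,P,S)$ has variables
$V=\{A_1,\ldots,A_n\}$, terminals $T$, productions $P$ and axiom $S$. Given
$\alpha\in(V\cup T)^*$, the vector $\Pi_V(\alpha)\in\nats^n$ counts the occurrences of
each variable in $\alpha$, and $\alpha_{/T}$ is the word left after erasing the variables.
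We write $e_A$ for the unit vector $\Pi_V(A)$, and $x(A)$ for the entry of $x\in\nats^n$
that belongs to $A$. The grammar has {\em degree at most $m$} if no right-hand side contains
more than $m+1$ occurrences of variables. Throughout, $m\geq 1$. (Grammars of smaller
degree are linear, and covered by $m=1$.)

An NFA has one initial state, any number of final states, and transitions labelled by
single letters. In an {\em extended NFA} the labels may be arbitrary words.

As in \cite{EGKL11}, a state of our automaton counts the variables that are still to be
rewritten. There are two differences. First, we bound each entry of the vector separately,
instead of bounding the sum of the entries. Second, the automaton starts with a spare copy
of the axiom, and accepts when one copy is left. This makes the zero vector unnecessary.

\begin{definition}
\label{def:aut}
Let $G$ have $n$ variables and degree at most $m$, and let $B=\{0,\ldots,m\}^n$. The
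{\em box automaton} of $G$ is the extended NFA $N_G=(Q,T^*,\delta,q_0,\{q_f\})$ given by:
\begin{itemize}
\item $Q=\{x+e_A \mid x\in B,\ A\in V\}$;
\item $\delta$ consists of the triples $(x+e_A,\ \gamma_{/T},\ x+\Pi_V(\gamma))$ such that
$A\to\gamma$ is a production, $x\in B$, $x(C)=0$ for every variable $C$ of $\gamma$, and
$x+\Pi_V(\gamma)\neq 0$;
\item $q_0=2e_S$ and $q_f=e_S$.
\end{itemize}
\end{definition}

The states are the nonzero vectors whose entries are at most $m$, except that one entry may
equal $m+1$. Hence the target of each triple in $\delta$ is a state, and
\[ |Q|=(m+1)^n+n(m+1)^{n-1}-1 . \]
Figure~\ref{fig:example} gives an example with $n=2$ and $m=1$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=2.8cm,y=1.8cm,>=stealth,
  st/.style={draw,rounded corners,inner sep=4pt},
  lb/.style={fill=white,inner sep=1pt,font=\small}]
\node[st,double] (s10) at (1,0) {$1,0$};
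\node[st] (s20) at (2,0) {$2,0$};
\node[st] (s01) at (0,1) {$0,1$};
\node[st] (s11) at (1,1) {$1,1$};
\node[st] (s21) at (2,1) {$2,1$};
\node[st] (s02) at (0,2) {$0,2$};
\node[st] (s12) at (1,2) {$1,2$};
\draw[->] (2.4,0) -- (s20);
\draw[->] (s20) -- node[lb]{$a_1$} (s10);
\draw[->] (s11) -- node[lb,pos=0.25]{$a_1$} (s01);
\draw[->] (s21) -- node[lb,pos=0.2]{$a_1$} (s11);
\draw[->] (s11) -- node[lb,pos=0.2]{$a_2$} (s10);
\draw[->] (s02) -- node[lb]{$a_2$} (s01);
\draw[->] (s12) -- node[lb,pos=0.2]{$a_2$} (s11);
\draw[->] (s10) -- node[lb,pos=0.75]{$b_2$} (s02);
\draw[->] (s20) -- node[lb,pos=0.25]{$b_2$} (s12);
\draw[->] (s01) -- node[lb,pos=0.75]{$b_1$} (s20);
\draw[->] (s02) -- node[lb,pos=0.25]{$b_1$} (s21);
\end{tikzpicture}
\caption{The box automaton of $A_1\to a_1\mid b_2A_2A_2$, $A_2\to a_2\mid b_1A_1A_1$ with
axiom $A_1$. By Proposition~\ref{prop:greibach}, no Parikh-equivalent NFA has fewer states.}
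\label{fig:example}
\end{figure}

\begin{theorem}
\label{thm:main}
For every context-free grammar $G$ of degree at most $m$, the languages $L(G)$ and $L(N_G)$
are Parikh-equivalent.
\end{theorem}

Since long labels can hide any number of states, optimality only makes sense for ordinary
NFAs. Define the {\em state cost} of a class of grammars as the least $s$ such that every
grammar of the class has a Parikh-equivalent NFA with at most $s$ states.

\begin{theorem}
\label{thm:exact}
Let $n,m,p\geq 1$.
\begin{itemize}
\item[(a)] The state cost of the grammars with $n$ variables, degree at most $m$, and at most
one terminal in each right-hand side is
\[ (m+1)^n+n(m+1)^{n-1}-1 . \]
\item[(b)] The state cost of the grammars with $n$ variables, degree at most $m$, and at most
$p$ occurrences of terminals in all productions together is
\[ p\,(2^n-1)+1 \quad\text{if } m=1, \qquad\qquad p\,((m+1)^n-1) \quad\text{if } m\geq 2 . \]
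\item[(c)] The state cost of the grammars in Chomsky normal form with $n$ variables is $2^n$.
\end{itemize}
The value in (a) is attained by a grammar in Greibach normal form, and the values in (b)
and (c) by grammars with a single terminal letter.
\end{theorem}

For example, for Chomsky normal form and $n=10$ the automaton of \cite{EGKL11} has $352\,716$
states, while the optimum is $1024$. As in \cite{EGKL11}, we allow the axiom to occur in
right-hand sides. Remark~\ref{rem:axiom} gives the exact value under the other common
convention.

\section{The Proof}
\label{sec:proof}

This section proves Theorem~\ref{thm:main} and the upper bounds of Theorem~\ref{thm:exact}.
Fix $G$ with $n$ variables and degree at most $m$. We use $=_\Pi$ and $\subseteq_\Pi$ for
equality and inclusion of Parikh images. We begin with the simpler inclusion.

\begin{proposition}
\label{prop:sound}
$L(N_G)\subseteq_\Pi L(G)$.
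\end{proposition}
\begin{proof}
We claim that whenever $N_G$ has a run from $q_0$ to $q$ reading $w$, there is $\alpha$ with
$SS\Rightarrow^*\alpha$, $\Pi_V(\alpha)=q$ and $\alpha_{/T}=_\Pi w$. For the empty run take
$\alpha=SS$. If the run is extended by a transition
$(x+e_A,\gamma_{/T},x+\Pi_V(\gamma))$, then $A$ occurs in $\alpha$, and rewriting one
occurrence to $\gamma$ gives the required word. This proves the claim.

Now let $w$ be accepted. Then $SS\Rightarrow^*\alpha$, where $\alpha_{/T}=_\Pi w$ and
$\alpha$ contains exactly one occurrence of a variable, namely of $S$. So one of the two
copies of $S$ derives a word $z\in T^*$ and the other derives a word $uSv$ with
$u,v\in T^*$, where $uzv=_\Pi w$. Hence $S\Rightarrow^* uSv\Rightarrow^* uzv\in L(G)$.\qed
\end{proof}

For the converse we must order the productions of a derivation so that the pending
variables always form a state of $N_G$. We do this greedily. Before each step we rearrange
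the outstanding parse trees so that one of them becomes as light as possible, and then we
apply the production at its root.

\paragraph{The Exchange Lemma}
We regard a parse tree as a finite tree whose nodes are labelled by productions. A node
labelled by $A\to\gamma$ has one child for each occurrence of a variable in $\gamma$, and
the label of that child has this variable as its left-hand side. The {\em head} of a tree is
the left-hand side of the label of its root; it need not be $S$.

\begin{definition}
A {\em forest} $F$ is a finite multiset of parse trees, called its {\em members}. The vector
$r(F)\in\nats^n$ counts the members with each head. Two forests $F,H$ are {\em equivalent}
if $r(F)=r(H)$ and every production labels equally many nodes in $F$ and in $H$.
\end{definition}

Give each production a positive integer weight, and let the weight of a tree be the sum of
the weights of the labels of its nodes. For a nonempty forest $F$, let $\mu(F)$ be the least
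weight of a member of a forest equivalent to $F$.

\begin{lemma}{\bf [Exchange Lemma]}
\label{lem:exchange}
Let $t$ be a member of $F$ of weight $\mu(F)$, and let $A\to\gamma$ label its root. Let $F'$
arise from $F$ by deleting this root, so that the subtrees directly below it become members.
\begin{itemize}
\item[(i)] No variable of $\gamma$ is the head of a member of $F$ other than $t$.
\item[(ii)] Suppose that $\gamma$ contains a variable. If $H$ is equivalent to $F'$ and $u$
is a member of $H$ of weight $\mu(F')$, then the head of $u$ occurs in $\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Suppose that a subtree $t_1$ directly below the root of $t$ has the same head as another
member $t_2$ of $F$. Exchange $t_1$ and $t_2$. The resulting forest is equivalent to $F$ and
has the member $t_1$, which is lighter than $t$. This contradicts the definition of $\mu(F)$.

(ii) The forest $F'$ has a member that is a proper subtree of $t$, so $\mu(F')<\mu(F)$.
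Suppose that the head of $u$ does not occur in $\gamma$. Since
$r(H)=r(F')\geq\Pi_V(\gamma)$, we can pick distinct members of $H$, one for each occurrence
of a variable in $\gamma$, with that variable as head. None of them is $u$. Join them under
a new root labelled by $A\to\gamma$. This yields a forest equivalent to $F$ that has $u$ as
a member. So $\mu(F)\leq\mu(F')$, a contradiction.\qed
\end{proof}

A {\em greedy schedule} for a nonempty forest $F_0$ is obtained as follows. As long as $F_i$
is nonempty, choose a forest $H_i$ equivalent to $F_i$ with a member $t_i$ of weight
$\mu(F_i)$, and let $F_{i+1}$ arise from $H_i$ by deleting the root of $t_i$. Let
$X_i\to\gamma_i$ be the label of this root, and let $x_i=r(F_i)-e_{X_i}$. Then
\begin{equation}
\label{eq:step}
r(F_i)=x_i+e_{X_i},\qquad r(F_{i+1})=x_i+\Pi_V(\gamma_i),
\end{equation}
and by Lemma~\ref{lem:exchange}(i), applied to $H_i$,
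\begin{equation}
\label{eq:disjoint}
x_i(C)=0\quad\text{for every variable $C$ of $\gamma_i$.}
\end{equation}
Each step removes one node. The sequence of the productions $X_i\to\gamma_i$ is therefore a
permutation of the labels of the nodes of $F_0$.

\begin{lemma}
\label{lem:box}
If $x_0\in B$, then $x_i\in B$ for every step $i$ of the schedule.
\end{lemma}
\begin{proof}
Assume that $x_i\in B$ and that $F_{i+1}$ is nonempty. Recall that
$x_{i+1}=r(F_{i+1})-e_{X_{i+1}}$, so we are done if $r(F_{i+1})\in B$. Otherwise, by
\eqref{eq:step} and \eqref{eq:disjoint}, some variable $C$ occurs more than $m$ times in
$\gamma_i$. By the bound on the degree, $C$ occurs exactly $m+1$ times and $\gamma_i$
contains no other variable. Lemma~\ref{lem:exchange}(ii) gives $X_{i+1}=C$. So
$x_{i+1}=x_i+m\,e_C$, which lies in $B$ because $x_i(C)=0$.\qed
\end{proof}

It remains to take care of the spare copy of the axiom. We make it so heavy that the
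schedule leaves it to the end.

\begin{proposition}
\label{prop:complete}
$L(G)\subseteq_\Pi L(N_G)$.
\end{proposition}
\begin{proof}
Let $t$ be a parse tree of $w\in L(G)$ with head $S$ and $k$ nodes. Add to $G$ a production
$S\to\bot$, where $\bot$ is a new terminal; the degree is still at most $m$. Give this
production weight $k+1$ and all others weight $1$. Let $F_0$ consist of $t$ and the one-node
tree labelled by $S\to\bot$, and take a greedy schedule for $F_0$. Its steps are numbered
$0,\ldots,k$. We have $r(F_0)=q_0$ and $x_0=e_S\in B$, so all $x_i$ lie in $B$ by
Lemma~\ref{lem:box}.

Consider the step $j$ that deletes the node $S\to\bot$. The tree $t_j$ has weight $k+1$, and
any other member of $H_j$ would have weight at most $k$. As $t_j$ is a lightest member, it
is the only one. Hence $j=k$ and $r(F_k)=e_S=q_f$.

For $i<k$ the production $X_i\to\gamma_i$ thus belongs to $G$, and $r(F_{i+1})\neq 0$. By
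\eqref{eq:step} and \eqref{eq:disjoint}, the triple $(r(F_i),(\gamma_i)_{/T},r(F_{i+1}))$ is
a transition of $N_G$. These $k$ transitions form an accepting run. It uses the productions
of $t$ with the same multiplicities, and so reads a permutation of $w$.\qed
\end{proof}

Propositions~\ref{prop:sound} and~\ref{prop:complete} prove Theorem~\ref{thm:main}.

\begin{remark}
\label{rem:collapse}
Starting instead from $F_0=\{t\}$ gives $x_0=0$. The schedule then describes a derivation
of a permutation of $w$ in which every sentential form has at most $nm+1$ occurrences of
variables. This is the Collapse Lemma of \cite{EGKL11}.
\end{remark}

\paragraph{From words to letters}
If no right-hand side has more than one terminal, then the labels of $N_G$ have length at
most one. Removing $\varepsilon$-transitions adds no states, so the upper bound of
Theorem~\ref{thm:exact}(a) follows. For (b) and (c) we count differently, keeping only the
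states in which the automaton can be just after reading a letter.

A {\em remainder} of $G$ is a pair $(\Pi_V(\gamma),u)$ such that $\gamma$ is the right-hand
side of a production and $u\neq\gamma_{/T}$ is a (possibly empty) suffix of $\gamma_{/T}$.

\begin{proposition}
\label{prop:letters}
If $G$ has $\rho\geq 1$ distinct remainders, then it has a Parikh-equivalent NFA with at
most $\rho\,((m+1)^n-1)+1$ states. If $m\geq 2$, then $\rho\,((m+1)^n-1)$ states suffice.
\end{proposition}
\begin{proof}
Put $N=(m+1)^n$. We first turn $N_G$ into an automaton with $\varepsilon$-transitions whose
states are pairs $(y,u)\in Q\times T^*$. Each transition $(q,z,y)$ of $N_G$ is replaced by an
$\varepsilon$-transition from $(q,\varepsilon)$ to $(y,z)$, together with an $a$-transition
from $(y,au)$ to $(y,u)$ for every suffix $au$ of $z$ with $a\in T$. The initial state is
$(q_0,\varepsilon)$ and the final state is $(q_f,\varepsilon)$. The language is unchanged.

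Now remove the $\varepsilon$-transitions: let a state have an $a$-transition to every state
that it can reach by $\varepsilon$-transitions followed by one $a$-transition, and let it be
final if it can reach the final state by $\varepsilon$-transitions. Only the initial state
and the targets of letter transitions are reachable in the result. Each such target has the
form $(x+c,u)$, where $(c,u)$ is a remainder, $x\in B$ vanishes wherever $c$ is positive, and
$x+c\neq 0$. A remainder with $c=0$ gives $N-1$ pairs of this form. A remainder with
$c\neq 0$ gives at most $N/(m+1)\leq N-1$. Adding the initial state, we get the first bound.

Let $m\geq 2$. If $(0,\varepsilon)$ is a remainder, then the initial state
$(2e_S,\varepsilon)$ has already been counted, because $2e_S\in B$. If not, then every
remainder has $c\neq 0$ and gives at most $N/3\leq N-2$ pairs, which leaves room for the
initial state.\qed
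\end{proof}

If there are no remainders, then $L(G)\subseteq\{\varepsilon\}$ and one state suffices. A
grammar with $p$ occurrences of terminals has at most $p$ remainders. In Chomsky normal form,
with or without a production $S\to\varepsilon$, the only possible remainder is
$(0,\varepsilon)$. This proves the upper bounds of Theorem~\ref{thm:exact}(b) and (c).

\begin{remark}
\label{rem:axiom}
Some definitions of Chomsky normal form forbid the axiom in right-hand sides. Then no
transition increases the entry of $S$, so the states $(x,\varepsilon)$ with $x(S)=0$ are
useless, and at most $2^{n-1}+1$ states remain. This too is exact: the grammar
$A_1\to a$, $A_{i+1}\to A_iA_i$ ($1\leq i<n$) with axiom $A_n$, used in \cite{EGKL11},
generates only $a^{2^{n-1}}$.
\end{remark}

\section{The Lower Bounds}
\label{sec:lower}

In this section $d=m+1$ and $N=d^n$. The grammars that we use close a chain of productions
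$A_{i+1}\to A_i^{\,d}$ into a cycle. We start with Theorem~\ref{thm:exact}(b) and (c). Recall
that for a single letter, Parikh equivalence is equality.

\begin{proposition}
\label{prop:unary}
Let $G$ have axiom $A_1$ and productions
\[ A_1\to a^p,\qquad A_{i+1}\to A_i^{\,d}\quad(1\leq i<n),\qquad A_1\to A_n^{\,d}, \]
together with $A_2\to A_nA_n$ if $m=1$ and $n\geq 2$. Every NFA for $L(G)$ has at least
$p(N-1)$ states, and at least $p(N-1)+1$ states if $m=1$.
\end{proposition}
\begin{proof}
Give $a$ the value $1$ and $A_i$ the value $p\,d^{i-1}$, and add up values along words. The
production $A_1\to A_n^{\,d}$ raises the value by $p(N-1)$. The production $A_2\to A_nA_n$,
if present, raises it by $p(N-2)$. The other productions preserve it, and suffice to derive a
terminal word from any variable. Let $M$ be an NFA for $L(G)$ with $s$ states.

{\em Case $m\geq 2$.} The language is infinite, and all its lengths are congruent to $p$
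modulo $p(N-1)$. Some accepting run contains a cycle of length $c$ with $1\leq c\leq s$.
Deleting the cycle gives another accepting run, so $p(N-1)$ divides $c$, and $s\geq p(N-1)$.

{\em Case $m=1$, $n=1$.} An accepting run on the shortest word $a^p$ repeats no state. So
$s\geq p+1=p(N-1)+1$.

{\em Case $m=1$, $n\geq 2$.} Here $N\geq 4$. Every derivation other than $A_1\Rightarrow a^p$
starts with $A_1\to A_nA_n$, after which $A_2\to A_nA_n$ can be used. Hence the three smallest
lengths in $L(G)$ are
\[ p,\qquad pN,\qquad p(2N-2). \]
Suppose that $s\leq p(N-1)$. An accepting run on $a^{p(2N-2)}$ contains a simple cycle, of
length $c\leq s$. Deleting it leaves an accepted word whose length is at least $p(N-1)>p$ and
less than $p(2N-2)$. This length must be $pN$, so the cycle has $c=p(N-2)$ states. An
accepting run on $a^p$ visits $p+1$ distinct states. Since $c+p+1>s$, this run meets the cycle.
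So $M$ accepts a word of length $p+c=p(N-1)$. But this length lies strictly between $p$ and
$pN$, a contradiction.\qed
\end{proof}

The grammar has $p$ occurrences of terminals, and for $p=m=1$ it is in Chomsky normal form.
This completes the proof of parts (b) and (c).

For part (a) we give each production a letter of its own, and read indices modulo $n$.
Figure~\ref{fig:example} shows the case $n=d=2$.

\begin{proposition}
\label{prop:greibach}
Let $G$ have axiom $A_1$ and productions
\[ A_i\to a_i,\qquad A_{i+1}\to b_i\,A_i^{\,d}\qquad(1\leq i\leq n). \]
Every NFA that is Parikh-equivalent to $G$ has at least $N-1+n\,d^{n-1}$ states.
\end{proposition}
\begin{proof}
Let $M$ be such an NFA. We may assume that each of its states lies on an accepting run. We
divide the states into $N-1$ classes, and then bound the size of each class by exhibiting an
acyclic graph on it.

\medskip\noindent{\it Step 1: The classes.}
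Write $e_i$ for $e_{A_i}$, and let $s_i=d\,e_i-e_{i+1}$. The vectors $s_1,\ldots,s_n$ form a
basis of $\mathbb{Q}^n$. Indeed, $\sum_j\beta_js_j=0$ means that $\beta_{j-1}=d\beta_j$ for all
$j$, which gives $\beta_j=N\beta_j$ and so $\beta_j=0$.

Define a morphism $\Delta\colon T^*\to\ints^n$ by $\Delta(a_i)=-e_i$ and $\Delta(b_i)=s_i$.
Applying a production changes $\Pi_V$ by the $\Delta$-value of its letter. So $\Delta(w)=-e_1$
for all $w\in L(G)$, and hence for all $w\in L(M)$. Any two words leading from the initial
state to a state $q$ can be completed to accepted words by the same suffix. They therefore have
the same $\Delta$-value, which we call $v(q)$. A transition from $q$ to $q'$ with label $\sigma$
satisfies $v(q')=v(q)+\Delta(\sigma)$.

The {\em class} of $q$ is the residue of $\sum_{j=1}^n d^j\,v(q)_j$ modulo $N-1$. Since
$d^{n}\equiv 1$, transitions labelled by $b_1,\ldots,b_n$ preserve the class. An
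$a_i$-transition decreases it by $d^i$, which is invertible modulo $N-1$.

\medskip\noindent{\it Step 2: For every $i$ and every class $r$ there is a path $P_{i,r}$
inside class $r$, labelled by $b$-letters only, such that the numbers $\ell_{i,r}$ of
$b_i$-transitions on these paths satisfy}
\begin{equation}
\label{eq:paths}
\sum_r\ell_{i,r}\;\geq\; d^{n-1}\qquad\text{for every } i.
\end{equation}
Fix $i$. Using only productions with $b$-letters, $A_1$ derives a word all of whose variables
are $A_i$, and $A_i$ derives a word with $N$ copies of $A_i$ and no other variable. So $L(G)$,
and hence $L(M)$, contains infinitely many words over $\{a_i,b_1,\ldots,b_n\}$. It follows that
$M$ has a nonempty closed walk over this alphabet.

Let the walk contain $\lambda$ letters $a_i$ and $\beta_j$ letters $b_j$. Its $\Delta$-value is
zero, so $\sum_j\beta_js_j=\lambda e_i$. In coordinates, $\beta_{j-1}=d\beta_j$ for $j\neq i$,
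and $\lambda=d\beta_i-\beta_{i-1}$. With $k=\beta_{i-1}$ we obtain
\[ \beta_i=d^{n-1}k,\qquad \lambda=(N-1)k, \]
and $k\geq 1$ because the walk is nonempty. Deleting the $a_i$-transitions cuts the closed walk
into $(N-1)k$ paths, some of which may consist of a single state. Each path stays in one class,
and the class drops by $d^i$ from each path to the next. So every class contains exactly $k$ of
the paths. Let $P_{i,r}$ be one with the most $b_i$-transitions among those in class $r$. Then
$\sum_r\ell_{i,r}\geq\beta_i/k=d^{n-1}$.

\medskip\noindent{\it Step 3: Class $r$ has at least $1+\sum_i\ell_{i,r}$ states.}
The class is nonempty by Step 2. Form an undirected multigraph on it, with one edge of {\em colour}
$i$ for each $b_i$-transition on $P_{i,r}$, for $i=1,\ldots,n$. It has $\sum_i\ell_{i,r}$ edges,
so it suffices to show that it has no cycle.

Let $c_i(q)$ be the $i$-th coordinate of $v(q)$ in the basis $s_1,\ldots,s_n$. A $b_i$-transition
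raises $c_i$ by one and leaves the other coordinates unchanged. In particular, $c_i$ never
decreases along $P_{i,r}$. So for each number $h$, at most one edge of the multigraph joins a state
with $c_i=h$ to a state with $c_i=h+1$. Suppose that a cycle contains an edge of colour $i$, between
the levels $c_i=h$ and $c_i=h+1$. Every edge changes $c_i$ by $0$ or $\pm1$, so the rest of the
cycle must contain a second edge between these two levels. This is impossible.

\medskip
Summing Step 3 over the $N-1$ classes and using \eqref{eq:paths}, we find that $M$ has at least
$N-1+n\,d^{n-1}$ states.\qed
\end{proof}

The grammar is in Greibach normal form and has degree $m$, so Theorem~\ref{thm:exact} is proved.

\section{An Application: Smaller Semilinear Sets}
\label{sec:appl}

A {\em linear set} is a set of the form $\{b+\sum_i\lambda_iv_i\mid\lambda_i\in\nats\}$, for a
vector $b$ (the {\em offset}) and finitely many vectors $v_i$ (the {\em periods}) with entries in
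$\nats$. Finite unions of linear sets are called {\em semilinear}. In \cite{EGKL11}, a semilinear
description of the Parikh image of a grammar is derived from the following result of To
\cite[Theorem 7.3.1]{To10}.

\begin{theorem}
\label{thm:to}
The Parikh image of an NFA with $s$ states and $\ell$ letters can be written as a union of
$\mathcal{O}(s^{\ell^2+3\ell+3}\,\ell^{4\ell+6})$ linear sets, each with at most $\ell$ periods, such
that offsets have entries in $\mathcal{O}(s^{3\ell+3}\,\ell^{4\ell+6})$ and periods have entries at
most $s$.
\end{theorem}

For a grammar with $n$ variables, degree at most $m$ and $p$ occurrences of terminals, \cite{EGKL11}
applies this with $s=p\binom{n+nm+1}{n}$. By Theorem~\ref{thm:exact} we may instead take
$s=p((m+1)^n-1)+1$, omitting the final $+1$ if $m\geq 2$. For Chomsky normal form we may take $s=2^n$.
This gives $\mathcal{O}(2^{n(\ell^2+3\ell+3)}\,\ell^{4\ell+6})$ linear sets whose periods have entries
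at most $2^n$.

For $m\geq 2$ the resulting bound on the periods is exact. The language of
Proposition~\ref{prop:unary} is infinite, so every semilinear description of it has a nonzero period,
and this period is a multiple of $p((m+1)^n-1)$.

\section{Conclusions and Related Work}
\label{sec:related}

We have determined the worst-case size of a Parikh-equivalent NFA for Chomsky normal form, for Greibach
normal form of every degree $m\geq 1$, and for arbitrary grammars in terms of $n$, $m$ and $p$. The lower
bound for Greibach normal form uses $2n$ letters, and we have not determined the exact value for this class
over a fixed alphabet.

The closest work is that of Esparza, Ganty, Kiefer and Luttenberger \cite{EGKL11}, which also surveys the
earlier proofs of Parikh's theorem. From it we take the use of vectors of pending variables as states, the
induction in Proposition~\ref{prop:sound}, and the application in Section~\ref{sec:appl}. Moving pieces
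between equally labelled nodes of parse trees is a technique that goes back to Parikh \cite{Parikh66}. In
\cite{EGKL11} it is used once, before the derivation starts, to lower the dimension of the tree, and this
bounds the total number of pending variables. The Exchange Lemma is applied afresh at every step, and so
bounds each variable separately.

Pighizzini, Shallit and Wang \cite{PSW02} convert a grammar in Chomsky normal form with $n$ variables and
one terminal letter into an NFA with at most $2^{2n-1}+1$ states. Theorem~\ref{thm:exact}(c) and
Remark~\ref{rem:axiom} replace this bound by the exact one.

Praveen \cite{Praveen11} introduces the regularity width $w$ of a grammar, and builds a Parikh-equivalent
automaton of size polynomial in $n\,w^{2w(m+1)}$. He too rearranges trees as the run proceeds, so that no
variable has to be remembered more than twice along the current branch. His states are sequences rather
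than vectors. His bound is better than ours for grammars of small width, but not in the worst case.

Lavado, Pighizzini and Seki \cite{LPS13} use the automaton of \cite{EGKL11} to obtain Parikh-equivalent
one-way and two-way deterministic automata with $2^{\mathcal{O}(n^2)}$ and $2^{\mathcal{O}(n)}$ states for
Chomsky normal form. Ganty and Guti\'errez \cite{GG17} combine it with the translation of pushdown automata
into grammars. The box automaton can take its place in both constructions. For instance, take a pushdown
automaton with $k$ states and $g$ stack symbols that accepts by empty stack and replaces the top symbol by at
most two symbols. The usual translation gives a grammar as in Theorem~\ref{thm:exact}(a) with $m=1$ and
$n=k^2g+1$, and hence a Parikh-equivalent NFA with $\mathcal{O}(k^2g\,2^{k^2g})$ states.

Finally, our lower bounds borrow three familiar devices. Repeated doubling is the example of \cite{EGKL11}.
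The last case of Proposition~\ref{prop:unary} uses two cycles of consecutive lengths, as does Wielandt's
extremal primitive matrix \cite{Wielandt50}. Step 3 of Proposition~\ref{prop:greibach} is a variant of the
acyclicity argument known from Bondy's theorem on induced subsets \cite{Bondy72}.

\end{document}
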